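\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\NN{\mathcal{N}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\Fish{\mathsf{Fish}}
\def\Ssh{\mathsf{Ssh}}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\acc{\rightsquigarrow}
\renewcommand{\:}{\colon}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Complements and duality in fine shape}
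\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Chapman's complement theorem and Spanier--Whitehead duality to non-compact spaces, with Melikhov's fine shape in the role of shape.

Polish spaces $X$ and $Y$ have the same fine shape if and only if the quotient spaces $\ell^2/(X\x\ell^2)$ and $\ell^2/(Y\x\ell^2)$, formed with respect to Z-embeddings, are homeomorphic. A similar criterion holds for all metrizable spaces.

For arbitrary subsets of a sphere, passing to the complement is an anti-automorphism of the stable fine shape category. Stable morphisms $X\to Y$ are the stable cohomotopy classes of the join of $X$ with the complement of $Y$. No other stable shape theory that respects joins and cohomotopy has this property.

We also answer two questions left open by Melikhov: \v Cech cohomology is not an invariant of strong antishape, and fine shape differs from strong shape for locally connected coronated ANRs.
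\end{abstract}

\maketitle

\section{Introduction}

The shape of a compactum can be read off its complement. By Chapman's theorem, two Z-sets in the Hilbert cube have the same shape if and only if their complements are homeomorphic \cite{Ch}. In a sphere the complement carries stable information: Spanier--Whitehead duality, as extended by Lima \cite{Lim}, converts the stable shape theory of compact subsets into the stable homotopy theory of open ones. See \cite{Mr1}, \cite{Mr2} for later forms of this result and \cite{Ge} for a survey.

For non-compact spaces the homological part of this picture is classical. Sitnikov's duality identifies the Steenrod--Sitnikov homology of any subset of a sphere with the \v Cech cohomology of its complement \cite{Si}. The homotopical part is harder, because complementation exchanges open neighborhoods with compact subsets. It therefore turns a shape theory based on neighborhoods into a different theory, based on compacta \cite{Lis}. Bauer obtained an S-duality for arbitrary subsets of spheres by combining the two theories and reinterpreting smash products \cite{Ba}.

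Melikhov \cite{Me} proposed a much simpler theory. Embed metrizable spaces $X$ and $Y$ in absolute retracts $M$ and $N$ as {\it Z-sets}, that is, as closed homotopy negligible subsets. A map $M\but X\to N\but Y$ is {\it approaching} if the image of any sequence with a cluster point in $X$ has a cluster point in $Y$. The set $[X,Y]_\Fish$ of {\it fine shape morphisms} consists of such maps modulo approaching homotopies. Both \v Cech cohomology and Steenrod--Sitnikov homology are invariants of fine shape, and Melikhov suggested that it is the one right shape theory of metrizable spaces. A Whitehead-type theorem \cite{Me2} and a description as a localization \cite{Ze} have been obtained since.

We show that both complement theorems hold for fine shape without compactness hypotheses, and that the second of them determines the stable theory.

\subsection{Complements in Hilbert space}

Deleting a Z-set does not change the topological type of a Hilbert space, so Chapman's theorem cannot be generalized literally. However, the complement of a compactum $X$ in the Hilbert cube $Q$ carries the same information as the pointed quotient space $Q/X$, and in this form the theorem does generalize.%
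\footnote{Quotients are taken with the quotient topology, which need not be metrizable.}

\begin{maintheorem}\label{complement}
Let $X$ and $Y$ be nonempty metrizable spaces.

(a) Suppose that they are completely metrizable, of weight at most that of an infinite-dimensional Hilbert space $H$. Embed $X\x H$ and $Y\x H$ in $H$ as Z-sets. Then $X$ and $Y$ have the same fine shape if and only if $H/(X\x H)$ and $H/(Y\x H)$ are homeomorphic.

(b) In general, $X$ and $Y$ have the same fine shape if and only if there are absolute retracts $F$, $M$, $N$ and Z-embeddings $X\x F\subset M$, $Y\x F\subset N$ such that the pointed spaces $M/(X\x F)$ and $N/(Y\x F)$ are homeomorphic.

Moreover, every fine shape equivalence $X\to Y$ is represented by a homeomorphism of such complements.
\end{maintheorem}

The extra factor cannot be omitted: a point and a line have the same fine shape, but $H/pt$ is metrizable and $H/\R$ is not. One half of Chapman's theorem also survives verbatim, for non-closed subsets of the Hilbert cube (Proposition \ref{cube}).

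\subsection{Duality}

The join $X*Y$ of two subsets of spheres is again a subset of a sphere, and it is functorial in fine shape (\S\ref{joins}). Let $\Sigma^kX=X*S^{k-1}$. The {\it stable fine shape category} has all subsets of spheres as objects, and
\[\{X,Y\}=\colim_k\,[\Sigma^kX,\Sigma^kY]_\Fish\]
as morphisms. Thus it contains all finite-dimensional separable metrizable spaces. Fine shape morphisms into an ANR are ordinary homotopy classes \cite[\S3.2]{Me}. Hence $\{Z,S^m\}$ is the usual stable cohomotopy group $\pi^m(Z)=\colim_k[\Sigma^kZ,S^{m+k}]$.

For $X\subset S^{n-1}$ let $DX=S^{n-1}\but X$. Viewing $X*DX$ in $\R^n\x\R^n$, we have the map
\[\eps_X\:X*DX\to S^{n-1},\qquad \eps_X(u,v)=\frac{u-v}{|u-v|}.\]

\begin{maintheorem}\label{duality}
(a) For every subset $X\subset S^{n-1}$ and every subset $T$ of a sphere, the map
\[\theta\:\{T,X\}\to\pi^{n-1}(T*DX),\qquad \theta(f)=\eps_X\circ(f*\id),\]
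is a bijection.

(b) There are bijections $D\:\{X,Y\}\to\{DY,DX\}$ for all $X,Y\subset S^{n-1}$ which form a contravariant functor, take inclusions to inclusions, and satisfy $DDf=f$.
\end{maintheorem}

No regularity or definability of the subsets is assumed. When $T$ is a sphere, (a) is the stable homotopy form of Sitnikov's duality. The closest earlier result is Bauer's theorem \cite{Ba}. The difference is that here the morphisms are approaching maps, the product is the topological join, and the right-hand side of (a) consists of homotopy classes of continuous maps.

In a somewhat larger sphere the complements need not be suspended.

\begin{corollary}\label{unstable}
If $X,Y\subset S^{n-1}\subset S^{N-1}$ and $N\ge 3n+4$, there is a functorial bijection
\[\{X,Y\}\simeq[S^{N-1}\but Y,\ S^{N-1}\but X]_\Fish.\]
In particular, the two complements have the same fine shape if and only if $X$ and $Y$ have the same stable fine shape.
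\end{corollary}

\subsection{Uniqueness}

By a {\it stable shape theory} we mean a category $\T$ whose objects are the subsets of spheres, with the following structure. There is a functor from the homotopy category to $\T$ which is the identity on objects. The join of maps extends to a bifunctor on $\T$, for which the usual associativity and commutativity homeomorphisms are natural. The suspension is fully faithful, and the resulting maps $\pi^m(Z)\to\T(Z,S^m)$ are bijective. We say that $\T$ {\it satisfies duality} if all the maps $\T(T,X)\to\T(T*DX,S^{n-1})$, $f\mapsto\eps_X\circ(f*\id)$, are bijective.

\begin{maintheorem}\label{uniqueness}
Stable fine shape is the only stable shape theory that satisfies duality. More precisely, any such theory admits exactly one functor to the stable fine shape category that respects continuous maps and joins, and this functor is an isomorphism.
\end{maintheorem}

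The proof uses a description of stable equivalences which does not mention approaching maps at all.

\begin{corollary}\label{products}
A map $f$ between finite-dimensional separable metrizable spaces is a stable fine shape equivalence if and only if $f\x\id_T$ induces isomorphisms on integral \v Cech cohomology for every finite-dimensional separable metrizable space $T$.
\end{corollary}

This should be compared with the characterization of strong shape equivalences by products with CW complexes, due to Dydak and Nowak \cite{DN}.

\subsection{Strong shape and strong antishape}

Strong antishape is the coherent homotopy type of the direct system of compact subsets of a space. A {\it coronated ANR} is a metrizable space that becomes an ANR after a compactum is deleted. The following theorem answers a question raised in the abstract of \cite{Me} and the Problem in \cite[\S1.3]{Me}.

\begin{maintheorem}\label{examples}
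(a) There is a strong antishape equivalence $Y\to X$ between completely metrizable spaces such that $\check H^1(X;\Z)=0$ and $\check H^1(Y;\Z)\ne0$.

(b) There is a locally connected coronated ANR $Y$ such that $[S^1,Y]_\Fish\to[S^1,Y]_\Ssh$ is not surjective, where $\Ssh$ denotes strong shape.
\end{maintheorem}

Part (a) holds in ZFC, but its spaces are not separable. Also, Theorem \ref{uniqueness} concerns only the stable theory in finite dimensions. We leave the following open.

\begin{problem}
Is there a similar axiomatic characterization of unstable fine shape?
\end{problem}

\section{Families}

\subsection{Families of maps}

Let $I=[0,1]$. We write $z_i\acc X$ if every subsequence of $(z_i)$ has a subsequence converging to a point of $X$. A map is approaching precisely when it takes sequences that satisfy this condition for $X$ to sequences that satisfy it for $Y$.

Let $X\subset C$ and $Y\subset C'$ be subsets of normed spaces, with $C'$ convex. A {\it family from $X$ to $Y$} is a continuous map $f\:C\x(0,1]\to C'$, written $f_s(z)$, such that
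\[f_{s_i}(z_i)\acc Y\quad\text{whenever } z_i\acc X\text{ and }s_i\to0.\]
A {\it homotopy} of families is a family from $X\x I$ to $Y$, defined on $C\x I$.

\begin{lemma}\label{families}
(a) Homotopy classes of families from $X$ to $Y$ are in bijection with $[X,Y]_\Fish$. The bijection is compatible with shrinking $C$, with enlarging $C'$, and with composition $g_sf_s$. A map $X\to Y$ is represented by the family that does not depend on $s$.

(b) Let $g\:X\x(0,1]\to\R^N$ be a family from $X$ to $\R^N\but0$. There is a continuous $\rho\:X\to(0,1]$ such that $g_s(x)\ne0$ for $s\le\rho(x)$. For any such $\rho$, the map $x\mapsto g_{\rho(x)}(x)$ represents the same morphism as $g$.
\end{lemma}

\begin{proof}[Proof. (a)]
We use the following result of \cite[\S3.3]{Me}. Consider pairs $(M,X)$ with $X$ closed and homotopy negligible in a metrizable space $M$. Approaching homotopy classes between such pairs determine fine shape morphisms, functorially and compatibly with continuous maps of pairs. This assignment is bijective when the ambient space of the target is an absolute retract.

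Put
\[M(X,C)=X\x\{0\}\,\cup\,C\x(0,1]\subset C\x I.\]
Then $X$ is closed and homotopy negligible in $M(X,C)$. Also $M(Y,C')$ is an absolute retract. Indeed, a map into it from a closed subset $P$ of a metric space extends to a map $(\phi,t)$ into $C'\x I$ by Dugundji's theorem, and $t$ may be replaced by $\min(1,t+d(\cdot,P))$. Finally, an approaching map $(f,t)\:C\x(0,1]\to C'\x(0,1]$ is joined to the level-preserving map $(f,s)$ by the straight-line homotopy, which is approaching. The same applies to homotopies.
\end{proof}

\begin{proof}[(b)]
The closure in $X\x I$ of the zero set $Z$ of $g$ misses $X\x\{0\}$. So we can take $\rho(x)=\frac12\min\big(1,d((x,0),Z)\big)$, using the maximum metric on the product. The required homotopy is $g_{(1-u)s+u\rho(x)}(x)$, $u\in I$.
\end{proof}

\subsection{Joins}\label{joins}

We give $\R^n$ the maximum norm. Its unit ball is the cube $K^n=[-1,1]^n$, and $S^{n-1}=\partial K^n$. For $X\subset S^{m-1}$ let $CX=\{0\}\cup\{\lambda x\mid \lambda\in I,\ x\in X\}$. For $X'\subset S^{n-1}$ let
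\[X*X'=X\x CX'\,\cup\,CX\x X'\subset S^{m+n-1}.\]
We identify joins that differ by a permutation of the factors.

Let $X\subset S^{m-1}$ and $Y\subset S^{n-1}$. Any morphism $X\to Y$ is represented by a family $S^{m-1}\x(0,1]\to K^n$. We extend it to $\R^m$ by $f_s(\lambda v)=\lambda f_s(v)$ for $\lambda\ge0$, and call the result {\it homogeneous}. Note that $|f_s(v)|\le|v|$.

If $f'$ is a homogeneous family from $X'$ to $Y'$, then $f_s\x f'_s$ is a homogeneous family from $X*X'$ to $Y*Y'$. To see this, let $(v_i,v_i')\to(ax,a'x')$ and $s_i\to0$. Then $f_{s_i}(v_i)\acc aY$ if $a>0$, and $f_{s_i}(v_i)\to0$ if $a=0$; similarly for $f'$. This construction respects homotopies and composition, and extends the join of continuous maps. So the join is a bifunctor in fine shape.

As in the Spanier--Whitehead category, it passes to the stable category: one uses even numbers of suspension coordinates, and even permutations of these are homotopic to the identity. Thus stable fine shape is a stable shape theory.

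\begin{lemma}\label{suspension}
Let $X\subset S^{n-1}$, $W=DX$, $N=n+k$ and $Y=S^{N-1}\but W$. The inclusion $\Sigma^kX\subset Y$ is a fine shape equivalence, and the restriction of $\eps_Y$ to $\Sigma^kX*W$ is homotopic to $\Sigma^k\eps_X$.
\end{lemma}

\begin{proof}
The set $Y$ consists of the points $(p,v)\in S^{N-1}\subset\R^n\x\R^k$ with $v\ne0$ or $p\in X$. For $(p,v)\in S^{N-1}$ and $u\in I$ let $R_{s,u}(p,v)$ be the normalization of the nonzero vector
\[\big((1-u\min(1,|v|/s))\,p,\ v\big).\]
Suppose that $(p_i,v_i)\to(p,v)$ and $s_i\to0$, and consider the cluster points of $R_{s_i,u_i}(p_i,v_i)$. If $p\ne0$, they lie in $\{p/|p|\}*S^{k-1}$. If $v\ne0$, they have nonzero second component, and they lie in $S^{k-1}$ when $p=0$ or when all $u_i=1$. Hence $R_{s,1}$ is a family from $Y$ to $\Sigma^kX$. Also $R$ is a homotopy between $R_{s,1}$ and the identity, both on $Y$ and on $\Sigma^kX$.

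For the last assertion, both maps are normalizations of vectors $(\lambda(u-w),v)$ with $\lambda>0$, where $((u,v),w)\in\Sigma^kX*W$. So the straight-line homotopy between them misses $0$.
\end{proof}

\section{The complement theorem}

\subsection{Tight maps}

Let $X$ and $Y$ be nonempty closed subsets of metric spaces $M$ and $N$, and let $A=M\but X$, $B=N\but Y$. A sequence $(a_i)$ in $A$ is {\it marked} if $a_i\acc X$. In $A\x I$ and $A\x\R$ we use the same term relative to $X\x I$ and $X\x\R$.

A continuous map $A\to B$ is {\it tight} if a sequence is marked exactly when its image is marked. A homotopy is tight if it is tight as a map of $A\x I$. A map is approaching if and only if preimages of deleted open neighborhoods of $Y$ are deleted open neighborhoods of $X$ \cite[\S2.2]{Me}. So tight homeomorphisms $A\to B$ are the same as pointed homeomorphisms $M/X\to N/Y$.

Fix an infinite-dimensional Hilbert space $H$. We use the following standard results (see \cite[Chapter 2]{Sa}; the first is from \cite{To}).
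\begin{enumerate}
\item[(H1)] If $M$ is a completely metrizable absolute retract of weight at most that of $H$, then $M\x H\cong H$.
\item[(H2)] A Z-set in an $H$-manifold which is itself an $H$-manifold is collared.
\item[(H3)] Let $\phi_0,\phi_1$ be Z-embeddings of a space in an $H$-manifold. If they are joined by a homotopy whose tracks lie in members of an open cover $\U$, then $h\phi_0=\phi_1$ for a homeomorphism $h$ that is $\U$-close to the identity.%
\footnote{A version with an iterated star of $\U$ in the conclusion would serve equally well.}
\end{enumerate}

The first step is to make a fine shape equivalence tight. The additional factor is used to record the point that is being moved.

\begin{lemma}\label{tightening}
Let $X$ and $Y$ be nonempty metrizable spaces of weight at most that of $H$, and let $\phi\:X\to Y$ be a fine shape equivalence. There are absolute retracts $F$, $M$, $N$ and Z-embeddings $X\x F\subset M$, $Y\x F\subset N$, whose complements $A$, $B$ are $H$-manifolds, and tight closed embeddings $\tilde f\:A\to B$, $\tilde g\:B\to A$ such that:
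\begin{itemize}
\item $\tilde g\tilde f$ and $\tilde f\tilde g$ are tightly homotopic to the identities;
\item $\tilde f$ represents $\phi$ under the projections $X\x F\to X$, $Y\x F\to Y$.
\end{itemize}
If $X$ and $Y$ are completely metrizable, then $F$, $M$, $N$ can be taken homeomorphic to $H$.
\end{lemma}

\begin{proof}
We embed $X$ as a closed subset of a convex set $C_X\subset H$ containing $0$. In the complete case we take $X$ closed in $H$ and $C_X=H$. Otherwise we put $X$ in the unit sphere and let $C_X$ be its union with the open unit ball. Do the same for $Y$. Let $f_s,g_s\:H\to H$ be families representing $\phi$ and $\phi^{-1}$.

Let $H_1=H\oplus H\oplus L^2(0,\infty)$ and $C=C_X\x C_Y\x L^2(0,\infty)$. Let $w_s$ be the indicator function of $[1/s,1/s+1]$, and put
\[a_s(z)=\big(z,0,d(z,X)w_s\big),\qquad b_s(z)=\big(0,z,d(z,Y)w_s\big).\]
If $s_i\to0$, the unit vectors $w_{s_i}$ tend weakly to $0$. So $d(z_i,X)w_{s_i}$ converges only if $d(z_i,X)\to0$. As $X$ is closed in $C_X$, it follows that for $s_i\to0$
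\begin{equation}\label{e1}
a_{s_i}(z_i)\acc C\iff z_i\acc X,
\end{equation}
and similarly for $b$ and $Y$.

Let $G=L^2\big((0,\infty);H_1\big)$. Let $F\subset G$ be the convex set of functions whose values lie in $C$ almost everywhere. For $c\in H_1$, $e\in G$ and $u\in I$, let $\langle c,e\rangle_u$ be the function equal to $c$ on $(0,u)$ and to $e(t-u)$ at $t>u$. It depends continuously on $(c,e,u)$. It belongs to $F$ when $c\in C$ and $e\in F$. The function $e$ is recovered from it by the left shift by $u$, which is jointly continuous and preserves $F$. Therefore
\begin{equation}\label{e2}
\text{if }c_i\acc C,\text{ then}\quad \langle c_i,e_i\rangle_{u_i}\acc F\iff e_i\acc F.
\end{equation}
The map $(c,e)\mapsto\langle c,e\rangle_1$ is a linear isometry onto a closed subspace, and the preimage of $F$ is $C\x F$. Hence
\begin{equation}\label{e3}
\langle c_i,e_i\rangle_1\acc F\iff c_i\acc C\text{ and }e_i\acc F.
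\end{equation}

In the notation of the proof of Lemma \ref{families}, let $M=M(X\x F,H\x G)$ and $N=M(Y\x F,H\x G)$. Both complements equal $H\x G\x(0,1]$, which is an $H$-manifold by (H1). Define
\[\tilde f(z,e,s)=\big(f_s(z),\langle a_s(z),e\rangle_1,s\big),\qquad
\tilde g(z,e,s)=\big(g_s(z),\langle b_s(z),e\rangle_1,s\big).\]
These maps are tight by \eqref{e1} and \eqref{e3}. They are closed embeddings, since they have continuous left inverses. Clearly $\tilde f$ covers $f$.

We deform
\[\tilde g\tilde f(z,e,s)=\Big(g_sf_s(z),\ \big\langle b_sf_s(z),\langle a_s(z),e\rangle_1\big\rangle_1,\ s\Big)\]
to the identity in three stages. First we move the first coordinate to $z$ by a homotopy of families from $X$ to $X$. This is tight, because by \eqref{e1} and \eqref{e3} the last two coordinates already detect marked sequences. Then we decrease the outer subscript from $1$ to $0$, and finally the inner one. During these two stages the first coordinate is $z$, so they are tight by \eqref{e1} and \eqref{e2}. The composition $\tilde f\tilde g$ is treated in the same way.

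In the complete case $F=G\cong H$ and $M=M(X,H)\x G$. The absolute retract $M(X,H)$ is a $G_\delta$ in $H\x I$, so $M\cong H$ by (H1). Likewise $N\cong H$.
\end{proof}

\subsection{Invertible cobordisms}

The next lemma is a controlled version of the infinite process of Mazur and Stallings \cite{St}; compare also Mather's trick \cite{Mat}.

\begin{lemma}\label{swindle}
Suppose that $A=M\but X$ and $B=N\but Y$ are $H$-manifolds. Let $f\:A\to B$ and $g\:B\to A$ be tight closed embeddings that are inverse up to tight homotopy. Then there is a tight homeomorphism $A\x\R\to B\x\R$ whose restriction to $A\x\{0\}$ is tightly homotopic to $a\mapsto(f(a),0)$.
\end{lemma}

\begin{proof}
Call an open cover of $A$ {\it safe} if two sequences that lie termwise in common members are either both marked or both unmarked. The balls of radius $d(a,X)/3$ about the points $a\in A$ form a safe cover. Given a tight homotopy with values in $A$, we can add the stars of its tracks with respect to these balls, and the cover remains safe. A map that is close to a tight map with respect to a safe cover is tight. All this applies to $A\x I$ as well.

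Regard $P=B\x I$ as a cobordism from $A$ to $B$, with input $a\mapsto(f(a),0)$ and output $b\mapsto(b,1)$. Regard $Q=A\x I$ as a cobordism from $B$ to $A$, with input $b\mapsto(g(b),0)$ and output $a\mapsto(a,1)$. We compose cobordisms by gluing outputs to inputs. A sequence in a finite or infinite composition is {\it marked} if it meets only finitely many of the pieces, and each of its subsequences that lies in one piece is marked there. This is consistent on the overlaps, since $f$ and $g$ are tight.

We claim that there is a tight homeomorphism $PQ\to A\x I$ taking the input and the output to the standard embeddings of $A\x\{0\}$ and $A\x\{1\}$. The space $PQ$ is $Q$ with an external collar attached along the Z-set $g(B)\x\{0\}$. By (H2) this set also has an internal collar. After shortening, we may take the internal collar to be closed and disjoint from $A\x\{1\}$, with each of its arcs in a member of a safe cover. Compressing the external collar into the internal one gives a homeomorphism $PQ\to Q$. It is tight, since it is close to the tight retraction that collapses the external collar. It fixes the output, and takes the input to $a\mapsto(gf(a),0)$.

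So it remains to compare two Z-embeddings $A\sqcup A\to A\x I$, namely $(gf\x0)\sqcup(\id\x1)$ and $(\id\x0)\sqcup(\id\x1)$. They are tightly homotopic. By (H3), applied with a safe cover, they differ by a tight homeomorphism. This proves the claim. Symmetrically, $QP$ is tightly homeomorphic to $B\x I$ relative to the ends.

Now bracket the bi-infinite composition in two ways:
\[\cdots(PQ)(PQ)(PQ)\cdots\ =\ \cdots P)(QP)(QP)(Q\cdots.\]
A sequence in $A\x\R$ is marked if and only if its projection to $A$ is marked and its projection to $\R$ is bounded. So the first bracketing identifies the composition tightly with $A\x\R$, and the second with $B\x\R$. We can arrange that $A\x\{0\}$ is the input and $B\x\{0\}$ the output of the same copy of $P$. The homotopy $(a,u)\mapsto(f(a),u)\in P$ then proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complement}]
A pointed homeomorphism of the quotients restricts to a tight homeomorphism of the complements. This is a fine shape equivalence between $X\x F$ and $Y\x F$, which are homotopy equivalent to $X$ and $Y$. In (a) every homeomorphism of the quotients is pointed. Indeed, a non-compact nowhere dense closed subset of a metric space has no countable base of neighborhoods, so the base point is the only point at which first countability fails.

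Conversely, given a fine shape equivalence, apply Lemmas \ref{tightening} and \ref{swindle}. We get (b), and the final assertion, with the absolute retracts $F\x\R$, $M\x\R$ and $N\x\R$. In the complete case all three are homeomorphic to $H$. By (H3), any two Z-embeddings of a space in $H$ differ by a homeomorphism of $H$. This gives (a).
\end{proof}

\begin{proposition}\label{cube}
Let $X$ and $Y$ be homotopy negligible subsets of the Hilbert cube $Q$, for instance arbitrary subsets of its pseudo-interior. If $Q\but X$ and $Q\but Y$ are homeomorphic, then $X$ and $Y$ have the same fine shape.
\end{proposition}

\begin{proof}
Let $h\:Q\but X\to Q\but Y$ be a homeomorphism. Let $\phi_s,\psi_s$ be deformations of $Q$ that start at the identity and miss $X$, respectively $Y$, for $s>0$. By compactness of $Q$, a sequence $(z_i)$ in $Q\but X$ satisfies $z_i\acc X$ exactly when it has no cluster point in $Q\but X$. Hence $h\phi_s$ and $h^{-1}\psi_s$ are families from $X$ to $Y$ and back. Their composition is homotopic to $\phi_s$ through $h^{-1}\psi_{us}h\phi_s$, and then to the identity through $\phi_{us}$. The other composition is similar.
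\end{proof}

The converse fails for a point and an open arc, since only one of the two complements is locally compact.

\section{Duality}

A point $y$ of a cube determines the vector field $q\mapsto y-q$, which points inwards on the boundary and vanishes only at $y$. We will show that, stably, a family of points is no different from a family of arbitrary inward fields whose zeros satisfy the same constraint. This point of view goes back to Dold's fixed point index of fibre-preserving maps \cite{Do}.

\subsection{Inward fields}

Let $K=K^N=K^n\x K^{N-n}$, where $N\ge n+3$. We identify $K^n$ with $K^n\x\{0\}$.

Let $Z$ be a metrizable space with a map $q\:Z\to K$, which will always be the obvious projection. An {\it inward field} on $Z$ is a map $\gamma\:Z\to\R^N$ such that $\gamma_j(z)q_j(z)<0$ whenever $|q_j(z)|=1$. Inward fields form a convex set, and they do not vanish over $\partial K$. They extend from closed subsets of $Z$: by Tietze's theorem we can extend $\gamma_j$ with the correct signs over the two disjoint sets $q_j=\pm1$, and then over $Z$.

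For a compact set $A\subset K$ let $U(A)=\Int K\but A$. Let $O(A)$ be the set of inward fields on $K$ that have no zeros in $A$. It is open in the Banach space $E=C(K,\R^N)$. The affine embedding $e\:\R^N\to E$, $e(y)(q)=y-q$, satisfies $e^{-1}(O(A))=U(A)$.

A map is called {\it $c$-connected} if its homotopy fibers are $(c-1)$-connected. The following lemma is a form of classical S-duality with an explicit range.

\begin{lemma}\label{fiber}
Let $\rho\:K^n\to(-\infty,1)$ be continuous and let $A=\{(p,v)\in K\mid |v|\le\rho(p)\}$. Then $e\:U(A)\to O(A)$ is $(2N-3n-3)$-connected.
\end{lemma}

\begin{proof}
For compact $P\subset K$ let $\F(P)$ be the space of nowhere zero inward fields on $P$. By the extension property, the restriction $O(P)\to\F(P)$ is a weak homotopy equivalence. For compact $P'\subset P$ the restriction $\F(P)\to\F(P')$ is a Serre fibration. This follows from Borsuk's proof of the homotopy extension theorem: extend the given data to an inward field, and slow down the time parameter away from $P'$ so as to avoid its zeros.

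{\it Cubes.} Subdivide $K^n$ into equal cubes of edge at most $1$, and let $\sigma$ be a cube of any dimension in this subdivision. It has a vertex $q^\circ$ lying in all the faces of $K$ that meet $\sigma$. Contracting $\sigma$ linearly to $q^\circ$ shows that $\F(\sigma)\to\F(\{q^\circ\})$ is a homotopy equivalence.

If $\sigma\subset\Int K$, then $\F(\{q^\circ\})=\R^N\but0$, and $y\mapsto y-q^\circ$ is a homotopy equivalence from $U(\sigma)$ to this space. If $\sigma$ meets a facet of $K$, then $\F(\{q^\circ\})$ is nonempty and convex. In this case $U(\sigma)$ is also contractible, as one sees by pushing it towards the opposite facet. So $U(\sigma)\to\F(\sigma)$ is always a homotopy equivalence. The same holds for the empty set.

{\it Complexes.} Let $c=2(N-n)-3$. We show that $U(P)\to\F(P)$ is $(c-j)$-connected for every subcomplex $P$ of dimension at most $j$. We use induction on $j$ and on the number of $j$-cubes. Write $P=P_1\cup\sigma$, where $\sigma$ is a $j$-cube and $P_1\cap\sigma=\partial\sigma$. Then
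\[U(P)=U(P_1)\cap U(\sigma),\qquad U(\partial\sigma)=U(P_1)\cup U(\sigma).\]
The inclusions of $U(P)$ in $U(P_1)$ and $U(\sigma)$ are $(N-n-1)$-connected by general position. By the Blakers--Massey theorem, the map from $U(P)$ to the homotopy pullback of $U(P_1)\to U(\partial\sigma)\leftarrow U(\sigma)$ is $c$-connected. On the other hand, $\F(P)$ is the homotopy pullback of $\F(P_1)\to\F(\partial\sigma)\leftarrow\F(\sigma)$. By induction, the comparison map is $(c-j)$-connected on the outer terms and $(c-j+1)$-connected on the middle term. So it is $(c-j)$-connected on the homotopy pullbacks. This completes the induction.

{\it The general case.} The compactum $A_0=A\cap K^n$ is the intersection of a decreasing sequence of complexes $P_i$ as above. Then $U(A_0)$ and $O(A_0)$ are the increasing unions of the open sets $U(P_i)$ and $O(P_i)$. So $U(A_0)\to O(A_0)$ is $(c-n)$-connected.

Since $\rho<1$, the deformation $(p,v)\mapsto(p,uv)$ of $A$ onto $A_0$ does not change the faces of $K$ on which a point lies. Hence $\F(A)\to\F(A_0)$ is a homotopy equivalence, and $O(A)\subset O(A_0)$ is a weak equivalence. Finally, let $\rho^+=\max(\rho,0)$. Deform $U(A_0)$ by keeping $p$ and the direction of $v$ fixed, and increasing $|v|$ to $|v|+u\rho^+(p)(1-|v|)$, $u\in I$. This is continuous, because $\rho<0$ near every point of $U(A_0)$ with $v=0$. It shows that $U(A)\subset U(A_0)$ is a homotopy equivalence.
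\end{proof}

\subsection{Selections}

For $P\subset B\x L$ let $P_b\subset L$ denote the fiber over $b\in B$. A {\it section} of $P$ is a continuous map $B\to L$ whose graph lies in $P$. The next lemma is a finite-dimensional form of Uspenskij's selection theorem \cite{Us}; we include its proof.

\begin{lemma}\label{selection}
Let $B$ be a metrizable space with $\dim B\le m$, and let $L$ be a normed space. If $P\subset B\x L$ is open and all $P_b$ are nonempty and $(m-1)$-connected, then $P$ has a section.
\end{lemma}

\begin{proof}
We construct locally finite open covers $\U_0,\dots,\U_m$ of $B$ and a map $g\:\NN\to L$. Here $\NN$ is the complex whose simplices are the tuples $(U_{i_0},\dots,U_{i_k})$ with $i_0<\dots<i_k$, $U_i\in\U_i$, and nonempty intersection. We require that $g$ map each such simplex into $P_b$ for all $b\in\Cl U_{i_k}$.

Suppose that this has been done for $\U_0,\dots,\U_{j-1}$. For $b\in B$, the members of these covers whose closures contain $b$ span a finite subcomplex $\NN_b$ of dimension less than $j$, and $g(\NN_b)\subset P_b$. Extend $g|_{\NN_b}$ to a map of the cone over $\NN_b$ into $P_b$. Its image is compact, so it lies in $P_{b'}$ for all $b'$ in a neighborhood $G_b$ of $b$. Shrink $G_b$ so that it misses all other members of the previous covers. Choose $\U_j$ so that each $U\in\U_j$ has its closure in some $G_b$. Define $g$ on the simplices with last vertex $U$ by the corresponding cone.

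By Ostrand's theorem \cite{Os}, a common refinement of the $\U_j$ is refined by an open cover $\V_0\cup\dots\cup\V_m$ in which each $\V_j$ consists of disjoint sets. For $V\in\V_j$ choose $U(V)\in\U_j$ containing $V$. Let $\lambda_0,\dots,\lambda_m$ be a partition of unity subordinate to the sets $\bigcup\V_j$. Then $b\mapsto g\big(\sum\lambda_j(b)U(V_j)\big)$, where $b\in V_j\in\V_j$, is a section.
\end{proof}

\begin{lemma}\label{compression}
Let $B$ be a metrizable space with $\dim B\le m$, and let $E_0$ be an affine subspace of a normed space $E$. Let $O\subset B\x E$ be open, and suppose that all the inclusions $O_b\cap E_0\subset O_b$ are $(m+1)$-connected. Then every section of $O$ is homotopic through sections to one with values in $E_0$. If two sections with values in $E_0$ are homotopic through sections, then they are homotopic through sections with values in $E_0$.
\end{lemma}

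\begin{proof}
Let $j=0$ for the first assertion and $j=1$ for the second. We are given maps $\sigma_b\:(I^j,\partial I^j)\to(O_b,O_b\cap E_0)$ depending continuously on $b$. Consider all homotopies in $E$, relative to $\partial I^j$, from $\sigma_b$ to a map into $E_0$. They form a translate $\Omega_b+L$ of a normed space $L$ that does not depend on $b$. We can choose $\Omega_b$ continuously in $b$: take the straight-line homotopy to a fixed point of $E_0$ if $j=0$, and to the segment joining the ends of $\sigma_b$ if $j=1$.

The pairs $(b,l)$ such that the image of $\Omega_b+l$ lies in $O_b$ form an open subset of $B\x L$. For $j=0$ its fibers are homotopy fibers of $O_b\cap E_0\subset O_b$. For $j=1$ they are, up to homotopy equivalence, spaces of paths between two points of such a homotopy fiber. So they are nonempty and $(m-1)$-connected, and Lemma \ref{selection} applies.
\end{proof}

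\subsection{Duality in a range}

\begin{theorem}\label{range}
Let $W\subset S^{n-1}\subset S^{N-1}$ and $Y=S^{N-1}\but W$. Let $T$ be a subset of a sphere with $\dim T\le d$, where $d\ge0$. If $2N\ge d+3n+5$, then
\[\theta\:[T,Y]_\Fish\to[T*W,S^{N-1}],\qquad\theta(f)=\eps_Y\circ(f*\id),\]
is a bijection.
\end{theorem}

\begin{proof}
Note that $N\ge n+3$. Let $V=CW\subset K^n\subset K$. All products carry maximum metrics.

Call an inward field on $T\x(0,1]\x K$ {\it admissible} if the closure of its zero set in $T\x I\x K$ misses $T\x\{0\}\x V$. Let $\A$ be the set of homotopy classes of admissible fields, a homotopy being an admissible field for $T\x I$. Let $\B$ be the set of homotopy classes of nowhere zero inward fields on $T\x V$. We will factor $\theta$ into bijections
\[[T,Y]_\Fish\to\A\to\B\to[T*W,S^{N-1}].\]

{\it Step 1.} The space $K\but V$ deformation retracts radially onto $Y$. So by Lemma \ref{families}, $[T,Y]_\Fish$ is the set of homotopy classes of families $f\:T\x(0,1]\to K$ from $T$ to $K\but V$. Multiplying by $1-s/2$, we may assume that all families and homotopies take values in $\Int K$. Since $K$ is compact, a map $f\:T\x(0,1]\to\Int K$ is such a family exactly when the field $f_s(x)-q$ is admissible. This defines the first map.

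Let $r\:T\x K^n\to[0,\frac12]$ be continuous and positive on $T\x V$. Put
\[A_{x,s}=\{(p,v)\in K\mid |v|\le r(x,p)-s\}.\]
The sets $O(A_{x,s})$ are the fibers of an open set $O^r\subset\big(T\x(0,1]\big)\x E$, because the union of the $A_{x,s}$ is closed in $T\x(0,1]\x K$. Every section of $O^r$ is an admissible field. Conversely, an admissible field with zero set $Z$ is a section of $O^r$ for
\[r(x,p)=\tfrac12\min\Big(1,\ d\big((x,0,(p,0)),Z\big)\Big).\]
Similarly, an admissible homotopy is a homotopy through sections of a single $O^r$: take the minimum over $I$ of the corresponding function.

We have $\dim(T\x(0,1])\le d+1$ and $2N-3n-3\ge d+2$. So Lemma \ref{fiber} allows us to apply Lemma \ref{compression} to each $O^r$, with $E_0=e(\R^N)$. Hence the first map is surjective and injective.

{\it Step 2.} Given an admissible field $\gamma$, choose a continuous $\rho\:T\x V\to(0,1]$ such that $\gamma(x,s,q)\ne0$ for $s\le\rho(x,q)$. Let $\gamma^\flat(x,q)=\gamma(x,\rho(x,q),q)$. The possible choices of $\rho$ form a convex set, so we obtain a map $\flat\:\A\to\B$.

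Let $\B'$ be the direct limit, over the open neighborhoods $\Omega$ of $T\x V$ in $T\x K$, of the sets of homotopy classes of nowhere zero inward fields on $\Omega$. Given such a field $\phi$, choose a continuous $r\:T\x K\to I$ whose positivity set is $\Omega$. The set $\Delta_r=\{(x,s,q)\mid s\le r(x,q)\}$ is closed in $T\x(0,1]\x K$. Extend the field $\phi(x,q)$ from $\Delta_r$ to an inward field $\phi^\sharp$, which is then admissible. Any two choices agree near $T\x\{0\}\x V$, so the straight-line homotopy between them is admissible. The same construction applies to homotopies. We obtain a map $\sharp\:\B'\to\A$.

This map is surjective. Indeed, an admissible $\gamma$ has no zeros in $\Delta_r$ for some $r$ that is positive on $T\x V$. Let $\phi(x,q)=\gamma(x,r(x,q),q)$. The homotopy $\gamma(x,(1-u)s+ur(x,q),q)$ on $\Delta_r$ extends to an admissible homotopy from $\gamma$ to $\phi^\sharp$.

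The composition $\flat\sharp\:\B'\to\B$ is restriction. It suffices to show that it is bijective, which is the usual tautness argument. Let $\phi$ be a nowhere zero inward field on $T\x V$. About each $z\in T\x V$ choose a ball in $T\x K$ that meets only those faces of $K$ on which $z$ lies, and on whose intersection with $T\x V$ we have $|\phi-\phi(z)|<|\phi(z)|/3$. Combine the constants $\phi(z)$ by a partition of unity on the union of the balls. This gives an inward field $\phi'$ on a neighborhood of $T\x V$, with $|\phi'-\phi|<|\phi|/2$ on $T\x V$. So restriction is surjective.

For injectivity, let $\phi_0$ and $\phi_1$ be defined on $\Omega$ and homotopic on $T\x V$. Approximate the homotopy in the same way by a homotopy $\phi'_u$ defined on a neighborhood of $T\x V$. The fields $\phi'_u$, and the segments from $\phi_0$ to $\phi'_0$ and from $\phi'_1$ to $\phi_1$, have no zeros on $T\x V$. By compactness of $I$ they have none on a smaller neighborhood.

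{\it Step 3.} The join $T*W$ is the union of its closed subsets $T\x V$ and $Z=CT\x W$. Inward fields on $Z$ have no zeros, since $W\subset\partial K$. By the extension property and convexity, $\B$ is therefore also the set of homotopy classes of nowhere zero inward fields on $T*W$. Here inwardness is a condition on $Z$ only. Forgetting it gives a map $\B\to[T*W,\R^N\but0]=[T*W,S^{N-1}]$.

For $j=1,2$, every map $Z\x\partial I^j\to\R^N\but0$ extends over $Z\x I^j$. Indeed, it is homotopic to a map that factors through $W\x\partial I^j$, and the latter extends because $\dim(W\x I^j)\le n+1\le N-1$. So every map $Z\to\R^N\but0$ is homotopic to an inward field. Also, every homotopy in $\R^N\but0$ between inward fields on $Z$ is homotopic, relative to its ends, to the straight-line one. By Borsuk's homotopy extension theorem, our map is bijective.

{\it Step 4.} Represent a morphism $T\to Y$ by a homogeneous family $f$ that maps the unit sphere into $\Int K$. Then $\theta(f)$ is represented by the family $(u,v)\mapsto f_s(u)-v$ from $T*W$ to $\R^N\but0$. By Lemma \ref{families}(b), it is also represented by the map $(u,v)\mapsto f_{\rho(u,v)}(u)-v$ for a suitable $\rho$. This is an inward field, and its restriction to $T\x V$ is $(f_s(x)-q)^\flat$. So $\theta$ is the composition of the three bijections.
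\end{proof}

\subsection{Stabilization}

\begin{proof}[Proof of Theorem \ref{duality}. (a)]
Let $W=DX$ and $N=n+k$. By Lemma \ref{suspension}, the $k$th stage
\[[\Sigma^kT,\Sigma^kX]_\Fish\to[\Sigma^k(T*W),S^{N-1}]\]
of $\theta$ is identified with the map of Theorem \ref{range} for the space $\Sigma^kT$. If $T\subset S^m$, we may take $d=m+k$. The hypothesis of that theorem then reads $k\ge m+n+5$. So all sufficiently late stages are bijective.
\end{proof}

\begin{proof}[(b)]
After the factors of the join are interchanged, $\eps_{DX}$ differs from $\eps_X$ by the antipodal map. So (a), applied to $DX$, shows that for each $f\in\{X,Y\}$ there is a unique $Df\in\{DY,DX\}$ with
\[\eps_X\circ(\id*Df)=\eps_Y\circ(f*\id)\quad\text{in }\pi^{n-1}(X*DY).\]
The same symmetry gives $DDf=f$. Inclusions clearly go to inclusions. For $g\in\{Y,Z\}$ we have
\[\eps_Z(gf*\id)=\eps_Y(\id*Dg)(f*\id)=\eps_Y(f*\id)(\id*Dg)=\eps_X(\id*Df\,Dg).\]
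Hence $D(gf)=Df\,Dg$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unstable}]
Let $T=S^{N-1}\but Y$. Theorem \ref{range} applies with $d=N-1$ and gives $[T,S^{N-1}\but X]_\Fish\simeq[T*X,S^{N-1}]$. Since $\dim(T*X)\le N+n-1\le2N-4$, the last set is $\pi^{N-1}(T*X)$ by the suspension theorem for cohomotopy. Comparing with Theorem \ref{duality}(a), we see that $[T,S^{N-1}\but X]_\Fish\to\{T,S^{N-1}\but X\}$ is bijective. Now apply Theorem \ref{duality}(b) in $S^{N-1}$.
\end{proof}

\section{Comparison}

\subsection{Products}

\begin{proof}[Proof of Corollary \ref{products}]
Let $f\:X\to Y$. We first note that the maps $f\x\id_T$ are cohomology isomorphisms for all $T$ if and only if the maps $f*\id_T$ are. Either condition implies that $f$ is a cohomology isomorphism (take $T=pt$, respectively $T=\emptyset$). Given this, apply the five lemma to the Mayer--Vietoris sequence of $X*T=X\x CT\cup CX\x T$, where the two sets are homotopy equivalent to $X$ and $T$, and their intersection is $X\x T$.

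If $f$ is a stable equivalence, then $\Sigma^k(f*\id_T)$ is a fine shape equivalence for some $k$. It is a cohomology isomorphism by \cite{Me}, and hence so is $f*\id_T$.

Conversely, suppose that every $f*\id_T$ is an integral cohomology isomorphism. Then it is an isomorphism with any finitely generated coefficients. The stable homotopy groups of spheres are finitely generated, and the Atiyah--Hirzebruch spectral sequence in \v Cech cohomology converges for finite-dimensional spaces. So $f*\id_T$ is a stable cohomotopy isomorphism. Taking $T=DZ$ and using Theorem \ref{duality}(a), we find that $f^*\:\{Y,Z\}\to\{X,Z\}$ is bijective for all $Z$. Hence $f$ is invertible.
\end{proof}

\subsection{Other stable theories}

Duality determines the sets of morphisms of a stable shape theory. To see that it also determines their composition, we express a suspended fine shape morphism through continuous maps.

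\begin{lemma}\label{roof}
Let $Y\subset S^{N-1}$, $W=S^{N-1}\but Y$ and $W'=S^N\but Y$. For every $\kappa\in[T,W]_\Fish$, where $T$ is a subset of a sphere, there are a finite-dimensional separable metrizable space $Z$ and continuous maps $p\:Z\to\Sigma T$, $q\:Z\to W'$ such that $p$ is a stable fine shape equivalence and $\Sigma\kappa\circ p=q$ in $[Z,W']_\Fish$.
\end{lemma}

\begin{proof}
We may replace $W'$ by the homotopy equivalent space $\R_{>0}\cdot W'\subset\R^{N+1}$. Note that it contains all vectors with nonzero last coordinate. Let $\kappa_s$ be a homogeneous representative. For $x\in T$ let $\Phi(x)$ be the set of limits of convergent sequences $\kappa_{s_i}(x_i)$ with $x_i\in T$, $x_i\to x$ and $s_i\to0$. It is a nonempty compact subset of $W$, and the graph of $\Phi$ is closed in $T\x K^N$.

Write the points of $\Sigma T$ as $(v,t)$ with $t\in[-1,1]$. Let $Z\subset\Sigma T\x K^{N+1}$ have the following fibers. Over $(v,t)$ with $t\ne0$, the fiber is the point $(\kappa_{|t|}(v),t)$. Over $(x,0)$ it is the cone $\{(\lambda y,1-\lambda)\mid y\in\Phi(x),\ \lambda\in I\}$. Let $p$ and $q$ be the projections. The set $Z$ is closed, so $p$ is a perfect surjection with contractible fibers. The same is true of its product with any identity map. By the Vietoris--Begle theorem and Corollary \ref{products}, $p$ is a stable equivalence.

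As a family from $\Sigma T$ to $W'$, the suspension $(\kappa_s(v),t)$ is homotopic to
\[G_s(v,t)=(\kappa_{\max(s,|t|)}(v),t),\]
through the parameters $\max(s,u|t|)$. Join $a=G_sp(z)$ to $b=q(z)$ by the path
\[(1-u)a+ub+u(1-u)|a-b|\,e_{N+1},\qquad u\in I,\]
where $e_{N+1}$ is the last basis vector. To check that this is a homotopy of families, let $z_i\to z$ and $s_i\to0$. If $z$ lies over $t\ne0$, then eventually $a_i=b_i$, and these points converge to $q(z)$. If $z$ lies over $t=0$, pass to a subsequence such that $a_i\to a$, $b_i\to b$ and $u_i\to u$. Both $a$ and $b$ lie in $W'$ and have nonnegative last coordinate. The corresponding point of the path is $a$, or $b$, or has positive last coordinate. In each case it lies in $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Stable fine shape satisfies duality by Theorem \ref{duality}. Let $\T$ be any stable shape theory that satisfies duality. A morphism $f\:X\to Y$ of either theory induces operations
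\[f^*=(\id_T*f)^*\:\pi^m(T*Y)\to\pi^m(T*X).\]
They commute with suspension of $T$ and with continuous maps of $T$.

Let $Y\subset S^{n-1}$. For $N\ge n$ put $W_N=S^{N-1}\but Y$ and $\eps_N=\eps_{W_N}\in\pi^{N-1}(W_N*Y)$. By duality and the symmetry of $\eps$, there is a bijection $f\mapsto f'$ from $\T(X,Y)$ to $\{X,Y\}$ defined by $f^*\eps_n=f'^*\eps_n$. It respects continuous maps. We claim that $f^*=f'^*$ for all $T$ and $m$.

First, $f^*\eps_N=f'^*\eps_N$ for all $N\ge n$. Indeed, by Lemma \ref{suspension} the restriction of $\eps_N$ along $\Sigma^{N-n}W_n\subset W_N$ is the suspension of $\eps_n$. The same lemma shows that restriction along this inclusion is bijective on the stable cohomotopy of $W_N*X$.

Now let $\xi\in\pi^m(T*Y)$. After suspending $T$ sufficiently many times, we may assume that $m=N-1$, that $\xi$ is represented by a map $T*Y\to S^{N-1}$, and that Theorem \ref{range} applies. Then $\xi=(\kappa*\id)^*\eps_N$ for some $\kappa\in[T,W_N]_\Fish$. Take $p$ and $q$ from Lemma \ref{roof}. They satisfy $(p*\id)^*\Sigma\xi=(q*\id)^*\eps_{N+1}$. Since $p$ and $q$ are continuous maps,
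\[(p*\id)^*f^*\Sigma\xi=(q*\id)^*f^*\eps_{N+1}=(q*\id)^*f'^*\eps_{N+1}=(p*\id)^*f'^*\Sigma\xi.\]
But $(p*\id)^*$ is bijective, as $p$ is a stable fine shape equivalence. So $f^*\xi=f'^*\xi$, which proves the claim.

By duality, a stable fine shape morphism is determined by its operations. The operations of $gf$ and of $\id_Z*f$ are determined by those of $f$ and $g$. So the claim gives $(gf)'=g'f'$ and $(\id_Z*f)'=\id_Z*f'$. Thus $f\mapsto f'$ is an isomorphism of categories that respects joins. Finally, any functor respecting maps and joins is the identity on stable cohomotopy. It therefore preserves $f^*\eps_n$ and must take $f$ to $f'$.
\end{proof}

\subsection{Strong antishape}

For general metrizable spaces the definition of strong antishape is only outlined in \cite{Me}, as the dual of the one in \cite{Mar}. Our example does not depend on its details. The map will restrict to homotopy equivalences between the terms of two cofinal direct systems of compacta with the same index set. The combinatorial input is a nontrivial coherent family on $\omega\x\omega_1$. Bergfalk and Lambie-Hanson used such families to obtain non-vanishing derived limits in ZFC \cite{BL}.

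\begin{proof}[Proof of Theorem \ref{examples}(a)]
Let $X=\{\infty\}\cup(\omega\x\omega_1)$. Embed it as a closed subset of $\ell^1(\omega\x\omega_1)$ by $\infty\mapsto0$ and $(n,\xi)\mapsto2^{-n}e_{n,\xi}$. Then $\dim X=0$, so $\check H^1(X;\Z)=0$. Every compact subset of $X$ is countable, and so lies in one of the closed sets $X_\alpha=\{\infty\}\cup(\omega\x\alpha)$, $\alpha<\omega_1$.

Let $\Delta\subset\ell^1(\omega_1)$ be the set of probability measures, with Dirac measures $\delta_\alpha$. Put
\[Y=\{(x,\mu)\in X\x\Delta\mid\mu(\alpha)=0\text{ whenever }x\notin X_\alpha\}.\]
This is a closed subset of $X\x\Delta$, and the projection $Y\to X$ has convex fibers.

Consider the pairs $(P,C)$, where $P\subset X$ is compact, and $C\subset\Delta$ is a compact convex set containing $\delta_\alpha$ for some $\alpha$ with $P\subset X_\alpha$. They form a directed set. The compacta $P$ are cofinal in $X$, and the compacta $Y\cap(P\x C)$ are cofinal in $Y$. Each $Y\cap(P\x C)$ deformation retracts linearly onto $P\x\{\delta_\alpha\}$, so its projection to $P$ is a homotopy equivalence. Thus $Y\to X$ is a strong antishape equivalence.

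Choose injections $h_\alpha\:\alpha\to\omega$, $\alpha<\omega_1$, any two of which differ at only finitely many points of their common domain (see \cite[\S II.5]{Ku}). Let $\phi_\alpha\:X_\alpha\to\{0,1\}$ be the indicator function of $\{(h_\alpha(\xi),\xi)\mid\xi<\alpha\}$. Any two of these functions agree near $\infty$ on their common domain. Define
\[\psi\:Y\to\R/\Z,\qquad\psi(x,\mu)=\sum_{\mu(\alpha)>0}\mu(\alpha)\phi_\alpha(x)\bmod1.\]
It is clearly continuous over the isolated points of $X$. Given $(\infty,\mu)$ and $\eta>0$, choose a finite set $S$ with $\mu(S)>1-\eta$. For $(x,\mu')$ close to $(\infty,\mu)$ we have $\mu'(S)>1-\eta$, and all those $\phi_\alpha(x)$ with $\alpha\in S$ that are defined are equal. So the sum is within $\eta$ of an integer. Thus $\psi$ is continuous.

Suppose that $\psi$ is null-homotopic, and so lifts to $\R$. Since the fibers of $Y\to X$ are connected, the lift has the form $\sum\mu(\alpha)\phi_\alpha(x)-c(x)$ with $c\:X\to\Z$. We may assume that $c(\infty)=0$. Continuity at $(\infty,\delta_\alpha)$ gives an $n_\alpha$ such that $c(n,\xi)=\phi_\alpha(n,\xi)$ for all $n\ge n_\alpha$ and $\xi<\alpha$. There is an $m$ such that $n_\alpha=m$ for all $\alpha$ in an uncountable set $J$.

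The $h_\alpha$ are injective and $J$ is cofinal. So for each $n\ge m$ there is at most one $\xi$ with $c(n,\xi)=1$. All these $\xi$ lie below some $\beta<\omega_1$. Take $\alpha\in J$ with $\alpha\ge\beta+\omega$. Some $\xi\in[\beta,\alpha)$ has $h_\alpha(\xi)\ge m$, and then $c(h_\alpha(\xi),\xi)=1$. This is a contradiction. Hence $\psi$ represents a nonzero element of $\check H^1(Y;\Z)$.
\end{proof}

\subsection{Strong shape}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Let $E$ be the Hawaiian earring, with circles $a_1,a_2,\dots$. Let $R$ be the ray $[0,\infty)$ with a circle $b_j$ attached at each positive integer $j$. Glue $0\in R$ to the wild point of $E$. The resulting space $Y$ is locally connected, and $Y\but E$ is an ANR.

Let $P_k=a_1\cup\dots\cup a_k\cup R$. The retractions $Y\to P_k$ that collapse the remaining circles of $E$ form an ANR resolution of $Y$. The elements
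\[w_k=[a_1,b_1]\cdots[a_k,b_k]\in\pi_1(P_k)\]
are compatible with the bonding maps. Choosing loops and homotopies that realize them, we obtain a strong shape morphism $S^1\to Y$ (see \cite{Mar}).

A fine shape morphism $S^1\to Y$ factors through a compact subset of $Y$, namely the set of cluster points of a representing family. So for some fixed $j$ and all $k$, its image in $[S^1,P_k]$ is represented by a loop that misses $b_j$. But for $k\ge j$ the word $w_k$ is cyclically reduced and involves $b_j$, so it is not conjugate to such a loop.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} F. W. Bauer, {\it A strong shape theory with S-duality}, Fund. Math. 154 (1997), 37--56.

\bibitem{BL} J. Bergfalk and C. Lambie-Hanson, {\it Infinitary combinatorics in condensed mathematics and strong homology}, arXiv:2412.19605.

\bibitem{Ch} T. A. Chapman, {\it On some applications of infinite-dimensional manifolds to the theory of shape}, Fund. Math. 76 (1972), 181--193.

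\bibitem{Do} A. Dold, {\it The fixed point index of fibre-preserving maps}, Invent. Math. 25 (1974), 281--297.

\bibitem{DN} J. Dydak and S. Nowak, {\it Function spaces and shape theories}, Fund. Math. 171 (2002), 117--154.

\bibitem{Ge} P. S. Gevorgyan, {\it Shape theory}, arXiv:2307.12899.

\bibitem{Ku} K. Kunen, {\it Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Lim} E. L. Lima, {\it The Spanier--Whitehead duality in new homotopy categories}, Summa Brasil. Math. 4 (1959), 91--148.

\bibitem{Lis} Yu. T. Lisitsa, {\it Duality theorems and dual categories of shapes and coshapes}, Dokl. Akad. Nauk SSSR 263 (1982), 532--536.

\bibitem{Mar} S. Marde\v si\'c, {\it Strong Shape and Homology}, Springer, 2000.

\bibitem{Mat} M. Mather, {\it Counting homotopy types of manifolds}, Topology 4 (1965), 93--94.

\bibitem{Me} S. A. Melikhov, {\it Fine shape. I}, arXiv:1808.10228.

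\bibitem{Me2} S. A. Melikhov, {\it Fine shape II: A Whitehead-type theorem}, arXiv:2211.11102.

\bibitem{Mr1} P. Mrozik, {\it Finite-dimensional complement theorems in shape theory and their relation to S-duality}, Fund. Math. 134 (1990), 55--72.

\bibitem{Mr2} P. Mrozik, {\it Finite-dimensional categorical complement theorems in strong shape theory and a principle of reversing maps between open subsets of spheres}, Compositio Math. 77 (1991), 179--197.

\bibitem{Os} P. A. Ostrand, {\it Covering dimension in general spaces}, General Topology Appl. 1 (1971), 209--221.

\bibitem{Sa} K. Sakai, {\it Topology of Infinite-Dimensional Manifolds}, Springer, 2020.

\bibitem{Si} K. A. Sitnikov, {\it Combinatorial topology of non-closed sets. I}, Mat. Sb. 34 (1954), 3--54.

\bibitem{St} J. Stallings, {\it On infinite processes leading to differentiability in the complement of a point}, Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 245--254.

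\bibitem{To} H. Toru\'nczyk, {\it Absolute retracts as factors of normed linear spaces}, Fund. Math. 86 (1974), 53--67.

\bibitem{Us} V. V. Uspenskij, {\it A selection theorem for C-spaces}, Topology Appl. 85 (1998), 351--374.

\bibitem{Ze} V. Zemlyanoy, {\it Fine shape of metrizable spaces as a left fraction localization}, arXiv:2311.11624.

\end{thebibliography}

\end{document}
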